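\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Rational homology disk smoothings and symplectic fillings]{Rational homology disk smoothings and symplectic fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we complete the classification of symplectic rational homology disk fillings of the links of surface singularities that admit a rational homology disk smoothing. Every such filling is a Milnor fiber, its diffeomorphism type is unique, and we determine when there are two deformation classes instead of one. This answers a question of Choi. We also prove that \emph{all} minimal symplectic fillings are Milnor fibers for a class of star-shaped graphs that allows a bad central vertex and contains every $3$-legged graph with a rational homology disk smoothing.
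\end{abstract}

\maketitle

\section{Introduction}
The rational blowdown of Fintushel-Stern~\cite{FS} and J.~Park~\cite{Park} cuts a plumbing of spheres out of a $4$-manifold and glues in a rational homology disk ($\Q$HD for short). The disks used in symplectic and algebraic geometry are Milnor fibers of smoothings with Milnor number zero, called $\Q$HD smoothings. The normal surface singularities with such a smoothing are now completely known. The weighted homogeneous ones were found in~\cite{SSW} and~\cite{BS1}, and Wahl's conjecture that there are no others was recently proved in~\cite{BPSS} and~\cite{PS}. Apart from the singularities $\frac1{p^2}(1,pq-1)$, their resolution graphs form ten $3$-legged families, labelled (a)--(j) in \cite[Figure 1]{Choi}, and three $4$-legged families.

In this article, we ask whether the links of these singularities have symplectic fillings that algebraic geometry does not see. Let $\Gamma$ be a negative definite star-shaped graph of spheres with $n$ legs and central vertex of degree $-b$. If the $i$th leg, read from the center, has degrees $-b_{i1},-b_{i2},\dots\le -2$, let $r_i\in(0,1)$ be the inverse of the negative continued fraction $[b_{i1},b_{i2},\dots]$. The central vertex is \emph{bad} if $b<n$. A \emph{filling} is a strong symplectic filling of the link $Y$ with its Milnor fillable contact structure. Two fillings are \emph{deformation equivalent} if, after a diffeomorphism, their forms are joined by a path of symplectic forms with convex boundary.

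Minimal fillings are known to be Milnor fibers for cyclic quotient singularities~\cite{Lisca,NPP} and for the other quotient singularities~\cite{BO,PPSU}. Fillings of many graphs without a bad vertex were classified by Starkston~\cite{Star} and Choi-Park~\cite{CP}, and later work of Choi and Park identifies them with Milnor fibers when $b\ge n+2$. Some restriction is necessary: graphs with many legs have fillings that are not Milnor fibers~\cite{PlS}, and there are $\Q$HD fillings of links that have no $\Q$HD smoothing~\cite{BPS}. Our first result allows a bad central vertex and an arbitrary third leg.

\begin{thm}\label{all}
Suppose that either
\begin{enumerate}
\item $n\in\{3,4\}$ and $b\ge n$, or
\item $n=3$, $b=2$ and $r_1,r_2\le\frac12$.
\end{enumerate}
Then every minimal filling of $Y$ is deformation equivalent to the Milnor fiber of a smoothing of a weighted homogeneous singularity with resolution graph $\Gamma$.
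\end{thm}

All ten families (a)--(j) satisfy the hypothesis. For $n=3$ the weighted homogeneous singularity is unique, so there are only finitely many minimal fillings.

Bhupal-Stipsicz~\cite[Theorem 1.1]{BS2} proved that the $\Q$HD filling is symplectically unique for the families (a)--(g). Choi~\cite{Choi} constructed genus-$1$ Lefschetz fibrations on $\Q$HD fillings for the families (d)--(j). He asked whether they are the $\Q$HD smoothings, and expected uniqueness to hold for (h), (i) and (j) as well. These three families and the $4$-legged ones are listed in Table~\ref{graphs}. A short leg is a single vertex of degree $-m_i$, and $2^q$ stands for $q$ consecutive $2$'s. The last column is explained in Section~\ref{qhd}.

\begin{table}[h]
\begin{tabular}{c|c|c|l|l}
family & $b$ & short legs $m_i$ & long leg & dual leg $T$\\ \hline
(h) & 2 & $4,4$ & $[2^q,3,q+3]$ & $[q+2,3,2^{q+1}]$\\
(i) & 2 & $3,6$ & $[2^{q+1},q+3]$ & $[q+3,2^{q+1}]$\\
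(j) & 2 & $2,6$ & $[2^{q+1},q+4]$ & $[q+3,2^{q+2}]$\\
$\mathcal A^4$ & 3 & $3,3,3$ & $[2^q,4,q+2]$ & $[q+2,2,3,2^q]$\\
$\mathcal B^4$ & 3 & $2,4,4$ & $[2^q,3,q+2]$ & $[q+2,3,2^q]$\\
$\mathcal C^4$ & 3 & $2,3,6$ & $[2^{q+1},q+2]$ & $[q+3,2^q]$
\end{tabular}
\medskip
\caption{The remaining graphs with a $\Q$HD smoothing $(q\ge0)$}
\label{graphs}
\end{table}

\begin{thm}\label{main}
Let $\Gamma$ be a graph in Table~\ref{graphs}, and let $(W,\omega)$ be the Milnor fiber of a $\Q$HD smoothing of a singularity with graph $\Gamma$. Then every $\Q$HD filling of $Y$ is deformation equivalent to $(W,\omega)$ or to its complex conjugate $(W,-\omega)$. These two are deformation equivalent if and only if $\Gamma$ belongs to (h) or (j), or to $\mathcal C^4$ with $q=0$.
\end{thm}

Thus the expected symplectic uniqueness holds for (h) and (j), but fails for every graph in (i). Combining Theorem~\ref{main} with \cite{BPSS}, \cite{Lisca} and \cite{BS2} gives the following.

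\begin{cor}
Let $Y$ be the link of any normal surface singularity that admits a $\Q$HD smoothing. Every $\Q$HD filling of $Y$ is deformation equivalent to a Milnor fiber of a singularity with the same graph, and any two are diffeomorphic. In particular, all the relations of~\cite{Choi} represent $\Q$HD smoothings.
\end{cor}

The proofs run as follows. We cap off a filling by a configuration of spheres which contains a fiber of a ruling. In the situation of Theorem~\ref{all}, the configuration meets a general fiber in at most four points. Their cross ratio is a smooth map from the base to the sphere. We deform it to a branched covering, and this produces an integrable complex structure for which the whole configuration is holomorphic (Theorem~\ref{ruled}). For a $\Q$HD filling we find an anticanonical cycle of spheres, which supplies a suitable ruling in the $4$-legged case as well. The resulting complex surface is determined by a root of unity, and a cyclic cover distinguishes that root from its conjugate.

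\begin{remark}
The complex surfaces of Section~\ref{qhd} were classified by Fowler~\cite{Fowler} (see also~\cite{Wahl}), and we rederive them in the form we need. The deformation of a map of surfaces to a branched covering goes back to Kneser and Edmonds~\cite{Ed}. Orevkov~\cite{Or} used the Riemann existence theorem in a similar way to construct trigonal curves. The invariant in Section~\ref{sign} is close in spirit to the linking invariant of~\cite{AFG}. We do not treat the fillings with $b_2>0$ of the three $4$-legged families.
\end{remark}

\section{Symplectic compactifications}
A \emph{pair} $(Z,\omega,D)$ is a closed symplectic $4$-manifold with a finite union $D$ of embedded symplectic spheres that meet transversally and positively, without triple points. Two pairs are \emph{equivalent} if, after a diffeomorphism matching the components, their forms are joined by a path of symplectic forms for which $D$ is symplectic. A pair is \emph{algebraic} if it is equivalent to a smooth projective surface with a K\"ahler form and a complex divisor. We write $K$ for the canonical class. We use three groups of standard facts.

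\smallskip
(A) (See \cite{Gompf,MS,MO}.) A small isotopy makes the intersections of $D$ $\omega$-orthogonal. Call a tame almost complex structure $J$ \emph{adapted} if $D$ is $J$-holomorphic. Adapted structures exist, also in families, and they form a connected space. For generic adapted $J$, an embedded $J$-sphere not contained in $D$ has square at least $-1$. Finitely many embedded $J$-spheres not contained in $D$ can be perturbed so that they form a pair together with $D$. Every exceptional class has a stable $J$-holomorphic representative for each tame $J$, and distinct exceptional classes intersect nonnegatively.

\smallskip
(B) (See \cite{MO,GolS}.) We may blow up a point of $D$ and take the total transform. Conversely, we may blow down a $(-1)$-component that meets the rest of $D$ in at most two points, lying on different components. Both operations are well defined on equivalence classes and preserve algebraicity.

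\smallskip
(C) (See \cite{McD,LZ,Wendl}.) A \emph{fiber} is a configuration of spheres with multiplicities that arises from a sphere of square zero by blow-ups. Suppose that $D$ contains a fiber $F$ and that $J$ is adapted. Then $Z$ is a blow-up of a sphere bundle with fiber class $F$, and exactly one $J$-curve in the class $F$ passes through each point. These curves are fibers. All but finitely many are embedded spheres, and those form a smooth fibration. Every irreducible $J$-curve orthogonal to $F$ is a component of a fiber, and such components span $F^\perp\subset H_2(Z)$.

We call $F\cdot D_i$ the \emph{degree} of a component $D_i$, and we call $D_i$ \emph{horizontal} if its degree is positive. If there is a horizontal component, then the base is a sphere and $Z$ is rational.

\smallskip
The \emph{cap graph} of $\Gamma$ is star-shaped. Its central sphere $D_0$ has square $b-n$, and its legs are given by the continued fractions of $1/(1-r_i)$. The corresponding plumbing has concave boundary $Y$~\cite{GayS}. Gluing it to a filling $W$ gives a pair $(Z,\omega,D)$, the \emph{compactification} of $W$. If $W$ is minimal, then $Z\setminus D$ contains no exceptional sphere.

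\begin{prop}\label{fill}
Fillings with equivalent compactifications are deformation equivalent. If the compactification of $W$ is equivalent to a projective pair $(Z',D')$ in which every curve meets $D'$, then $W$ is deformation equivalent to the Stein domain of the affine surface $Z'\setminus D'$.
\end{prop}

\begin{proof}
Let $Q$ be the intersection matrix of $D$, and let $a_t$ be the vector of areas along a path of forms $\omega_t$. If $Q^{-1}a_t$ has positive entries, then $D$ has concave neighborhoods~\cite{LM}. They are constructed in a standard neighborhood of the orthogonalized divisor and can be chosen smoothly in $t$.

After the legs are contracted, $D_0$ has square $\epsilon=b-\sum r_i>0$. A small perturbation of its pull-back therefore gives a positive vector $z$ with $Qz$ positive. Inflation along $D$ replaces $a_t$ by $a_t+sQz$ for any $s\ge0$~\cite{MO}. This preserves the criterion at both ends of the path, and for large $s$ the criterion holds for all $t$. The complements of the concave neighborhoods give the required deformation. For the second statement, note that $\sum z_iD_i'$ is ample, and take the K\"ahler form in this class.
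\end{proof}

The next statement is Pinkham's construction~\cite{Pink} (cf.\ \cite[Theorem 8.1]{SSW}).

\begin{prop}\label{milnor}
Let $Z$ be a smooth projective rational surface, and let $D\subset Z$ be a divisor with the cap graph of $\Gamma$ that meets every curve. If $\Gamma$ is as in Theorem~\ref{all} or Table~\ref{graphs}, then $Z\setminus D$ is the Milnor fiber of a smoothing of a weighted homogeneous singularity with graph $\Gamma$.
\end{prop}

\begin{proof}
Contract the legs to get a surface $\bar Z$ on which the image $\bar D$ of $D_0$ is ample. Its normal $\Q$-divisor $\Delta$ is equivalent to $b\cdot\mathrm{pt}-\sum r_ip_i$, and there are exact sequences
\[
0\to\mathcal O_{\bar Z}((\ell-1)\bar D)\to\mathcal O_{\bar Z}(\ell\bar D)\to\mathcal O_{\PP^1}(\lfloor\ell\Delta\rfloor)\to0 .
\]
For our graphs $\deg\lfloor\ell\Delta\rfloor=\ell b-\sum\lceil\ell r_i\rceil\ge-1$ for all $\ell\ge0$. In the $4$-legged cases of the table this follows from $\sum1/m_i=1$. Since $H^1(\mathcal O_{\bar Z})=0$, induction gives $H^1(\mathcal O_{\bar Z}(\ell\bar D))=0$.

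Let $R=\bigoplus_{\ell\ge0}H^0(\mathcal O_{\bar Z}(\ell\bar D))$, and let $t\in R_1$ define $\bar D$. Then $R/tR=\bigoplus H^0(\PP^1,\lfloor\ell\Delta\rfloor)$ is the ring of a weighted homogeneous singularity with graph $\Gamma$. So $t\colon\operatorname{Spec}R\to\C$ is a $\C^*$-equivariant smoothing with general fiber $Z\setminus D$.
\end{proof}

\section{Ruled pairs}
We first show how to make a cross ratio holomorphic. Let $S$ be an oriented sphere. Let $\mu$ be either the trivial group, or a group of order two that acts on $S$ by a rotation and on $\PP^1$ by $y\mapsto-y$. By \emph{fixed points} we mean those of the rotation, if there is one.

\begin{prop}\label{cover}
Let $w\colon S\to\PP^1$ be a smooth equivariant map such that $\Sigma=w^{-1}\{-1,0,1\}$ is finite and nonempty. Let $\Sigma'$ be the union of $\Sigma$ and the fixed points. Suppose that $w$ is holomorphic for an invariant complex structure defined near $\Sigma'$, with simple poles at $\Sigma'\setminus\Sigma$. Then $w$ is homotopic to a map that is holomorphic for an invariant complex structure on $S$ extending the given germ. The homotopy is equivariant and constant near $\Sigma'$, and it takes the values $-1,0,1$ only on $\Sigma$.
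\end{prop}

\begin{proof}
Cutting $\PP^1$ along $I=[-1,1]$ gives a disk whose boundary consists of four banks, two for each of the intervals $(-1,0)$ and $(0,1)$. We may assume that $w$ is transverse to these intervals. Their preimage is an oriented $1$-manifold, made of circles and of arcs with ends in $\Sigma$. Since $w$ is holomorphic near $\Sigma$, each arc begins over one end of its interval and finishes over the other. The arcs form a graph $\Lambda$ with vertex set $\Sigma$. Call the components of $S\setminus w^{-1}(I)$ \emph{faces}. A boundary component of a face that lies in $\Lambda$ runs over all four banks in cyclic order.

First we remove the circles. If there is a circle, then some face is adjacent both to a circle and to $\Lambda$. Join them by a path $\gamma$ in the face which avoids the fixed points and is embedded in $S/\mu$. By prolonging $\gamma$ parallel to $\Lambda$, we arrange that $w(\gamma)$ ends on the bank on which it begins. Then $w(\gamma)$ can be moved inside the disk to that bank and pushed across it. Doing this equivariantly near $\gamma$ replaces the circle and an arc by their band sum. After finitely many steps no circles remain. A further homotopy makes $w$ an orientation-preserving local diffeomorphism along each arc.

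Let $\mathbb D$ be the complement of a thin invariant open disk around $I$. We identify it equivariantly with the unit disk, with center $\infty$. Outside $\mathbb D$ the map $w$ is now a branched covering. Each component $R$ of $w^{-1}(\mathbb D)$ is a planar surface whose boundary circles cover $\partial\mathbb D$ with positive degrees. We replace $w|_R$ by a branched covering with the same boundary values.

Suppose that $R$ has trivial stabilizer. Take a rational function $g$ whose pole orders are the boundary degrees. After $g$ is scaled down, $\{|g|\le1\}$ can be identified with $R$ so that $g=w$ near $\partial R$. We use $g$ on $R$ and extend equivariantly.

Suppose that $R$ is preserved by the rotation and contains $j\le2$ fixed points. Let $N\ge1$ be the total degree of $w^2$ on the boundary of the planar surface $R/\mu$. The double cover $R\to R/\mu$ is nontrivial exactly around the $j$ branch points and the boundary circles of odd degree. Hence $j\equiv N\pmod 2$, and so $j\le N$. Apply the preceding construction to $R/\mu$ and $w^2$, choosing $g$ with simple zeros at the $j$ branch points and with all its other zeros double. Then $\sqrt g$ is an equivariant branched covering $R\to\mathbb D$. It agrees with $w$ up to sign on each boundary circle, and a half twist in a collar corrects the sign. After an equivariant isotopy it also agrees with $w$ near the fixed points.

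Since $\mathbb D$ is convex, the linear homotopy joins the old and new maps on $R$. We have obtained a branched covering $S\to\PP^1$, and we pull back the complex structure by it.
\end{proof}

\begin{thm}\label{ruled}
Let $(Z,\omega,D)$ be a pair such that $D$ contains a fiber $F$. Suppose that the degrees of the horizontal components are
\[
(1,1,1),\quad(1,1,1,1),\quad(2),\quad(1,2)\quad\text{or}\quad(1,1,2).
\]
Then the pair is algebraic.
\end{thm}

\begin{proof}
We are free to enlarge $D$, and to blow up and down as in (B).

\emph{Step 1: Reductions.} In case $(2)$, take a class of degree one with nonzero genus zero Gromov-Witten invariant. A stable $J$-curve in this class contains a section, which we add to $D$. So the total degree is $3$ or $4$. Blow up the points where two horizontal components meet. Then add to $D$, after a perturbation, all components of the reducible $J$-fibers. Together with $F$ they span $F^\perp$. Hence no other reducible fiber appears for any later choice of adapted $J$.

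\emph{Step 2: Holomorphic models.} A \emph{model} for a reducible fiber is a holomorphic $\PP^1$-fibration over a disk whose central fiber has the same weighted graph, together with disjoint transverse disks in place of the horizontal branches. Any model can be implanted in $Z$, as follows. Make $D$ $\omega$-orthogonal, and give the model a Hermitian metric for which its crossings are orthogonal. Corresponding components have the same Euler numbers. So the two plumbed neighborhoods are identified by a diffeomorphism that matches the curves and their oriented normal planes along the fiber. At points of the fiber, the transported complex structure preserves an $\omega$-orthogonal splitting together with its orientations. It is therefore tame near the fiber.

Choose an adapted $J$ that agrees with models near all reducible fibers. The fibers of the models are $J$-fibers. So the space of $J$-fibers is a smooth oriented sphere $B$, and the projection $\pi\colon Z\to B$ is smooth, and holomorphic near the reducible fibers.

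Suppose that $D$ has a component $H$ of degree two. By positivity of intersections and the Riemann-Hurwitz formula, $\pi|_H$ has exactly two critical points. A critical point on a reducible fiber is a crossing of $H$ with a component of multiplicity two. Near a critical point on a smooth fiber there are coordinates $(x,y)$, standard for $J$ at the origin, in which the fiber is $x=0$ and $H$ is $x=y^2+O(|y|^3)$ \cite[Appendix E]{MS}. Cutting off the remainder is a $C^1$-small isotopy of $H$. After it we blow up twice at the tangency and add the resulting fiber to $D$. Thus we may assume that $H$ crosses components of multiplicity two in two fibers. Then, for every later choice of models and of $J$, it is transverse to all smooth fibers.

Finally, blow down $(-1)$-components of fibers for as long as (B) allows. Now each such component meets the rest of $D$ in at least three points.

\emph{Step 3: The reducible fibers in total degree four.} We use two elementary properties of fibers. A $(-1)$-component has at most two neighbors in the fiber. If it has multiplicity one, then it has exactly one neighbor and the fiber has a second $(-1)$-component. Consequently, a $(-1)$-component either has multiplicity one and carries at least two horizontal branches, or has multiplicity two, meets $H$, and has two neighbors of multiplicity one.

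Suppose that there is a $(-1)$-component $E$ of multiplicity one. The second $(-1)$-component uses horizontal degree at least two, so $E$ carries exactly two branches. Contract all other components in a model. We see that exactly two of the four points of a nearby fiber collide. We call such a fiber \emph{degenerate}.

Otherwise there is a single $(-1)$-component, and its contraction must leave two $(-1)$-curves. So the fiber is the chain $(-2,-1,-2)$. If both sections meet the same end, the fiber is again degenerate. If they meet different ends, we call it \emph{harmonic}. As the model for a harmonic fiber we take the minimal resolution of the quotient of $\{|t|<1\}\times\PP^1$ by $(t,y)\mapsto(-t,-y)$. Here $H$ is $y=\pm1$ and the first section is $y=0$. The second section is $y=1/t$ if $Z$ has some degenerate fiber, and $y=\infty$ if it has none. We fix arbitrary models for all other reducible fibers, and we fix $J$.

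\emph{Step 4: The cross ratio.} If there is a component $H$ of degree two, let $S=H$ and let $\mu$ be the deck group of $H\to B$. Otherwise let $S=B$, with $\mu$ trivial. Let $Z^\circ$ be the union of the smooth fibers, and let $S^\circ\subset S$ be the part that lies over them. The pull-back of $Z^\circ$ to $S^\circ$ has three or four disjoint sections. Choose three of them, including the two branches of $H$ if $H$ exists. There is a unique $J$-holomorphic coordinate $y$ on the fibers in which they are $y=0$ and $y=\pm1$, the last two being the branches of $H$. Thus
\[
Z^\circ=(S^\circ\times\PP^1)/\mu ,
\]
and this identification is holomorphic near the reducible fibers.

In total degree four, the last section is the graph of an equivariant map $w\colon S^\circ\to\PP^1\setminus\{-1,0,1\}$. By Step 3 it extends holomorphically over $S\setminus S^\circ$. Its value is $-1$, $0$ or $1$ at a degenerate fiber, and $\infty$ at a harmonic one. If there is a degenerate fiber, Proposition~\ref{cover} deforms $w$ to a holomorphic map $w_1$. If there is none, then $w$ lifts equivariantly to the universal cover of $\PP^1\setminus\{-1,0,1\}$. This cover is a disk on which $\mu$ acts by rotation, and radial contraction deforms $w$ to a constant $w_1$.

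In both cases the homotopy is an equivariant isotopy of the graph of $w$. It avoids the other three sections and is constant near the reducible fibers. Extend it to an equivariant fiberwise isotopy that fixes those sections and is the identity near the reducible fibers. After changing the identification by this isotopy, we may assume that $w=w_1$. In total degree three, we simply choose an invariant complex structure on $S$ that extends those of the models.

\emph{Step 5: The complex structure.} The product complex structure on $(S^\circ\times\PP^1)/\mu$ agrees with $J$ near the reducible fibers. So it extends to an integrable complex structure $J'$ on $Z$, for which $\pi$ and $D$ are holomorphic. The surface $(Z,J')$ is a rational ruled surface, hence projective.

Let $\sigma$ be an area form on $B$. The forms $\omega+t\pi^*\sigma$ tame $J$ for all $t\ge0$. For large $t$ they also tame $J'$, by Thurston's argument. Indeed, $J'=J$ near the reducible fibers. On the remaining compact set, $\pi^*\sigma(v,J'v)>0$ unless $v$ is vertical, and $\omega(v,J'v)>0$ for vertical $v\ne0$. Finally, a form that tames $J'$ is joined linearly to a K\"ahler form. The divisor $D$ is symplectic along the whole path.
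\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
Let $(Z,\omega,D)$ be the compactification of a minimal filling. In case (1), blow up a double point of $D$ on $D_0$, and repeat this $b-n$ times in all. Then $F=D_0$ has square zero, and the horizontal components are $n$ sections. In case (2), the first two legs of the cap begin with $(-2)$-spheres $A_1$ and $B_1$, and $F=A_1+2D_0+B_1$ is a fiber. The first sphere of the third leg has degree two. The only other horizontal components are the second spheres of the first two legs, if they exist, and these have degree one.

Choose a generic adapted $J$, and add to $D$ the missing components of the reducible fibers. They are exceptional spheres, so each of them meets $D$ by minimality. By Theorem~\ref{ruled} the enlarged pair is algebraic. In the resulting projective surface, a curve disjoint from $D$ would be a component of a reducible fiber. All such components belong to the enlarged divisor, so there is no such curve. We undo the blow-ups and apply Propositions~\ref{fill} and~\ref{milnor}.
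\end{proof}

\section{Rational homology disk fillings}\label{qhd}
We now prove Theorem~\ref{main}. Let $\Gamma$ be a graph in Table~\ref{graphs}, and let $(Z,\omega,D)$ be the compactification of a $\Q$HD filling. Then $D_0^2=-1$. The short legs of $D$ are chains $A$, $B$ and, in the $4$-legged case, $C$. They consist of $m_1-1$, $m_2-1$ and $m_3-1$ spheres of square $-2$. The long leg $T=T_1+\dots+T_k$ is given in the table. All legs are numbered from $D_0$.

The divisor $D$ contains the fiber $F_0=A_1+2D_0+B_1$, so $Z$ is rational. In all six families $D$ has $q+10$ components, and they form a basis of $H_2(Z;\Q)$. Hence $K^2=-q$. The table also gives $K\cdot T=q+1$.

\begin{prop}\label{exc}
Let $E$ be a class with $E^2=K\cdot E=-1$ and $E\cdot F_0=0$. Let $D'\supset D$ form a pair with $Z$, and suppose that $E$ intersects every component of $D'$ nonnegatively. Then $E$ is represented by an embedded $J$-sphere for generic $J$ adapted to $D'$.
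\end{prop}

\begin{proof}
The lattice $F_0^\perp$ has a basis consisting of $F_0$ and orthogonal exceptional classes $e_i$. The equations force $E=e_i$ or $E=F_0-e_i$, so $E$ is exceptional. Some component of a stable representative has negative intersection with $E$. It has negative square and does not lie in $D'$, so it is an exceptional sphere. By (A) its class is $E$.
\end{proof}

Put $G=-K-T$. Then $G^2=K\cdot G=-1$ and $G\cdot F_0=0$. By adjunction, $G$ has intersection one with each end of the chain $T$ (two with $T_1$ if $k=1$), and zero with all other components of $D$. By Proposition~\ref{exc} we may add a sphere $G$ to $D$. Then $\Xi=T+G$ is a cycle of spheres that represents $-K$ and is disjoint from the short legs.

We can contract $G$ and then, one by one, the final string of $(-2)$-spheres of $T$. We do this only numerically until the pair is known to be algebraic. Let $Z_1$ be the result, and let $\Xi_1$ be the image of $\Xi$. It is either the nodal curve $T_1$, or a cycle $T_1,T_2,\dots$ with the following squares.
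\[
\begin{array}{c|cccccc}
&\text{(h)}&\text{(i)}&\text{(j)}&\mathcal A^4&\mathcal B^4&\mathcal C^4\\ \hline
K_{Z_1}^2&2&2&3&1&1&1\\
\Xi_1&(0,-2)&\text{nodal}&\text{nodal}&(-1,-2,-2)&(-1,-2)&\text{nodal}
\end{array}
\]
The points of $T_1$ that are smooth on $\Xi_1$ form a copy of $\C^*$. We recover $(Z,D)$ from $Z_1$ by choosing an \emph{end} of this $\C^*$ and blowing up repeatedly along the corresponding branch of $T_1$. For $\mathcal C^4$ with $q=0$ the node is blown up only once, so the end does not matter.

Let $L$ be the total transform of $\Xi_1$ in $Z$. It is a positive combination of all components of $\Xi$. It satisfies $L\cdot T_1=L^2=K_{Z_1}^2$ and $L\cdot D_0=1$. The components of the short legs and of $\Xi-T_1$ form a rational basis of the negative definite lattice $L^\perp$.

\subsection{Fillings for (h), (i) and (j) families}\label{three}
Theorem~\ref{ruled} applies to $D+G$ and $F_0$, so we may assume that the pair is projective. After $D_0$, $B_1$ and $B_2$ are contracted, $A_1$ has square $1$. It therefore defines a birational morphism $Z_1\to\PP^2$ with hyperplane class $h=A_1+3D_0+2B_1+B_2$.

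The image of $\Xi_1$ is a nodal cubic, and $A_1$ maps to its tangent at a flex $o$. We identify the smooth locus of the cubic with $\C^*$ so that $o=1$ and the chosen end is $\infty$. Then three points are collinear if and only if their product is $1$. Let $f_1,f_2,f_3$ be the exceptional classes over $o$. No other center of a blow-up lies on the flex tangent. The curve $B_3$ maps to a line through $o$, and $A_2$, if present, maps to a line not through $o$. The remaining curves of the short legs have degree zero, so their classes are differences of two exceptional classes.

For (j), there are three more classes $e_1,e_2,e_3$, all over smooth points of the cubic. Up to renumbering, the intersection numbers force
\[
B_3=h-f_1-e_1-e_2,\qquad B_4=e_2-e_3,\qquad B_5=e_1-e_2 .
\]
So the three centers are infinitely near along the cubic, at a point $z\ne1$ with $z^2=1$.

For (h), there is a class $g$ over the node, a class $e_1$ with $T_2=g-e_1$, and two classes $e_2,e_3$ over smooth points. Orthogonality to $T_1$ and $T_2$, together with $A_2\cdot B_3=0$, forces
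\[
A_2=h-g-e_1-e_2,\qquad A_3=e_2-e_3,\qquad B_3=h-f_1-e_2-e_3 .
\]
So $e_2$ and $e_3$ lie over $z=-1$, and $e_1$ is determined by the line through $z$ and the node.

For (i), there are four classes $e_1,\dots,e_4$ over smooth points. As for (j), we have $B_3=h-f_1-e_1-e_2$ and $B_4=e_2-e_3$. Since $A_2$ is disjoint from $B$, we get
\[
A_2=h-e_2-e_3-e_4,\qquad B_5=e_3-e_4 .
\]
So $e_2,e_3,e_4$ lie over a point $z\neq1$ with $z^3=1$, and $e_1$ lies over $z^{-1}$.

A nodal cubic with a flex and an end is unique up to projective equivalence. Hence $(Z,D)$ is unique for (h) and (j). For (i) it is determined by the primitive cube root of unity $z$, and the two values give complex conjugate pairs.

\subsection{Fillings for $4$-legged families}\label{four}
Write $c=m_3$. Here $D$ has degree five or six with respect to $F_0$, so we need another ruling. The class $\Theta=L-C_1-\dots-C_{c-1}$ satisfies $\Theta^2=K\cdot\Theta=-1$ and $\Theta\cdot F_0=0$. It has intersection one with $C_1$, $C_{c-1}$ and $T_1$, and zero with all other components of $D+G$. By Proposition~\ref{exc} we may add a sphere $\Theta$. Let
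\[
D'=A+B+C+\Xi+\Theta ,
\]
so that $D_0$ is left out.

For $\mathcal A^4$ and $\mathcal B^4$, let $F$ be the sum of $\Theta$ and the total transform of the $(-1)$-curve $T_1\subset Z_1$. The horizontal components of $D'$ are the sections $C_1$ and $C_{c-1}$, together with the sections $T_2,T_3$ for $\mathcal A^4$, or the component $T_2$ of degree two for $\mathcal B^4$. For $\mathcal C^4$, let $F=C_1+2\Theta+C_5$. The horizontal components are the sections $C_2,C_4$ and the component $T_1$ of degree two. In each case $(Z,\omega,D')$ is algebraic by Theorem~\ref{ruled}.

\begin{prop}
The pair $(Z,\omega,D'+D_0)$ is algebraic.
\end{prop}

\begin{proof}
Let $\omega_t$ join $\omega$ to a K\"ahler form, keeping $D'$ symplectic. Choose a path $J_t$ adapted to $(\omega_t,D')$ such that $D_0$ is $J_0$-holomorphic and $J_1$ is the complex structure. We claim that every stable $J_t$-sphere in the exceptional class $D_0$ is irreducible.

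The class $L$ is nonnegative on all $J_t$-curves. Suppose that an irreducible curve in $L^\perp$ does not belong to our basis of $L^\perp$. Then it intersects every basis curve nonnegatively. By negative definiteness it is a nonpositive combination of them, which is impossible because it has positive area. Since $L\cdot D_0=1$, a stable sphere therefore has the form $E+R$. Here $E$ is irreducible with $L\cdot E=1$, and $R$ is an effective integral combination of basis curves.

We have $E\ne T_1$. Indeed, $D_0-T_1$ has intersection numbers $(1,0,\dots,0)$ with the chain $C$, and no integral combination of the $C_j$ does. So $E$ meets $\Xi$ without being contained in it. This gives $-K\cdot E\ge1$, and $E^2\ge-1$ by adjunction. On the other hand $E^2=-1-2D_0\cdot R+R^2$ and $D_0\cdot R\ge0$. Hence $R=0$, which proves the claim.

Thus there is a unique $J_t$-sphere in the class $D_0$ for each $t$. It is embedded, and it varies smoothly by automatic transversality. It meets the four disjoint curves $A_1,B_1,C_1,T_1$ once each, and it misses the rest of $D'$. This gives the required equivalence.
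\end{proof}

We may now assume that the pair is projective. Then $Z_1$ is a weak del Pezzo surface of degree one. Blowing up the base point of $|-K_{Z_1}|$ gives a rational elliptic surface with a zero section $O$ that meets $T_1$. The three short legs and $\Xi_1$ lie in four different fibers. Their Euler numbers are at least $(3,3,3,3)$, $(2,4,4,2)$ and $(2,3,6,1)$ in the three families. Each sum is $12$, so these are all the singular fibers and they are of type $I_m$.

By \cite{Beau,MP} the elliptic surface is unique in each case. Its Mordell-Weil group is $(\Z/3)^2$, $\Z/4\times\Z/2$ or $\Z/6$, so it has exponent $c$. Automorphisms act transitively on the fibers of the type of $\Xi_1$. This is classical for the Hesse pencil, and for the second surface $y^2=x(x+1)(x+t^2)$ we use $t\mapsto-t$.

The curve $D_0$ is not contained in an anticanonical curve of $Z_1$. Otherwise $-K_{Z_1}-D_0$ would be an integral combination of $(-2)$-curves, which its intersection numbers with $C$ exclude. So $D_0$ is a section. It meets $C_1$, so it has order $c$. The sections that meet $T_1$ inject into $\C^*\subset T_1$, where we put $O$ at $1$ and the chosen end at $\infty$. Hence $D_0$ is determined by a primitive $c$th root of unity $z$.

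Inversion on the elliptic surface exchanges the two ends. So $(Z,D)$ is determined by $z$ up to isomorphism. Since $c\in\{3,4,6\}$, there are two values of $z$, and they give complex conjugate pairs. For $\mathcal C^4$ with $q=0$ the end does not matter, so inversion identifies these two pairs.

By Propositions~\ref{fill} and~\ref{milnor}, we have now proved Theorem~\ref{main} except for the ``only if'' part of its last sentence.

\subsection{The sign of the symplectic form}\label{sign}
Let $\Gamma$ belong to (i), $\mathcal A^4$ or $\mathcal B^4$, or to $\mathcal C^4$ with $q\ge1$. Then $k\ge2$. Let $(Z,D)$ be one of the projective pairs found above, and let $W$ be its filling. Suppose that $(W,\omega)$ and $(W,-\omega)$ are deformation equivalent. Then $W$ has an orientation-preserving diffeomorphism $\varphi$ with $\varphi^*c_1=-c_1$.

The base orbifold of $Y$ is hyperbolic, so $\varphi|_Y$ is isotopic to a fiber-preserving map \cite{Scott,BoiO}. Hence, after an isotopy, $\varphi$ extends over the cap and preserves $D$. It preserves each $T_j$ and can only permute short legs of equal length. It either preserves the orientations of all components of $D$, or reverses them all.

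We claim that it reverses them. Otherwise it fixes $K$, so $2K$ vanishes in $H^2(W;\Z)$. This means that $2K$ is an integral combination of the components of $D$. Write $-K=\sum w_iD_i$. Orbifold adjunction gives $w_0=1-\chi/\epsilon$, where $\epsilon=b-\sum r_i$ and $-\chi$ is the Euler characteristic of the base orbifold. From Table~\ref{graphs} we find $w_0=2/(q+3)$ for (i), and $w_0=1/(q+2)$ for the $4$-legged families. Since $K$ is orthogonal to the short legs, $w_0$ is $m_2$ times the coefficient of the last sphere of $B$. So $2w_0$ is a multiple of $m_2\ge3$, which is false.

Next we construct a cyclic cover of the complement $U$ of the short legs. Let $P$ be the projection of $D_0$ orthogonal to the short legs, that is,
\[
P=D_0+\sum_j\Bigl(1-\frac j{m_1}\Bigr)A_j+\sum_j\Bigl(1-\frac j{m_2}\Bigr)B_j+\cdots .
\]
The class $L-(L^2)P$ is orthogonal to $L$ and to $L^\perp$, so it vanishes. Therefore $L-(L^2)D_0$ is a rational combination of the short legs. Let $M$ be this class, doubled in the case $\mathcal C^4$. Its order modulo the integral span of the short legs is $m=4$ for $\mathcal B^4$, and $m=3$ otherwise. So the line bundle $M$ defines an unramified cyclic cover $\widetilde U\to U$ of degree $m$. Let $\tau$ generate the deck group.

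The bundle $M$ has degree zero on each component of $\Xi$. By the descriptions in Sections~\ref{three} and~\ref{four}, its class in $\operatorname{Pic}^0(\Xi)=\C^*$ is $z^{\pm1}$, or $z^{\pm2}$ for $\mathcal C^4$. This class has order $m$. Hence the monodromy of the cover around the cycle $\Xi$ is $\tau^{\pm1}$.

The group $H_1(U)$ is generated by the meridians of the short legs. The monodromy of a meridian depends only on its position in the leg and on the length of the leg. Since $\varphi$ reverses all meridians, it lifts to a map $\tilde\varphi$ with $\tilde\varphi\tau=\tau^{-1}\tilde\varphi$.

Put $\zeta=e^{2\pi i/m}$, and consider the Hermitian form
\[
\langle x,y\rangle=\sum_{j=0}^{m-1}(x\cdot\tau^jy)\,\zeta^j\in\Z[\zeta],\qquad x,y\in H_2(\widetilde U;\Z).
\]
The map $\tilde\varphi$ takes this form to its complex conjugate.

The form is negative semidefinite. Indeed, $\widetilde U$ is birational to a cover of the anticanonical model of $Z_1$ that is unramified in codimension one. Such a cover is a del Pezzo surface with Du Val singularities, so it is rational. Our form is pulled back from a nontrivial eigenspace of $\tau$ in the homology of a smooth equivariant compactification of $\widetilde U$. That eigenspace is orthogonal to an invariant ample class, so it is negative definite by the Hodge index theorem. We divide by the radical of the form from now on.

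Choose lifts $\tilde T_j$ and $\tilde G$ of the spheres $T_j$ and $G$. The map $\tilde\varphi$ multiplies each $\tilde T_j$ by a root of unity. We claim that the same holds for $\tilde G$. Both $\tilde G$ and $\tilde\varphi\tilde G$ have norm $-1$. The class $G$ is determined by its intersection numbers with $D$, so $\varphi_*G=-G$. By the projection formula,
\[
\langle\tilde\varphi\tilde G,\tilde G\rangle\equiv\varphi_*G\cdot G=1\pmod{1-\zeta}.
\]
Since $m$ is $3$ or $4$, the element $1-\zeta$ is not a unit. So this product is a nonzero element of $\Z[\zeta]$, and it has absolute value at least one. The Cauchy-Schwarz inequality now proves the claim.

Finally, consider
\[
\eta=\langle\tilde G,\tilde T_1\rangle\langle\tilde T_1,\tilde T_2\rangle\cdots\langle\tilde T_{k-1},\tilde T_k\rangle\langle\tilde T_k,\tilde G\rangle .
\]
This product does not change when one of the classes is multiplied by a root of unity. Applying $\tilde\varphi$ therefore gives $\eta=\bar\eta$. But $k\ge2$, so consecutive spheres of $\Xi$ meet exactly once, and $\eta$ records the monodromy around $\Xi$. Thus $\eta=\zeta^{\pm1}$, which is not real. This contradiction completes the proof of Theorem~\ref{main}.\qed

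\end{document}
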